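\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fdot}{F_\bullet}

\title[Reality on the Lagrangian Grassmannian]
{Reality in the Shapiro conjecture for the Lagrangian Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sottile conjectured that a Schubert problem on the Lagrangian Grassmannian,
given by flags osculating a rational normal curve at real points, is
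transverse and has either only real solutions or no real solutions,
according to a numerical condition. We prove the reality assertion of this
conjecture for every Schubert problem and every choice of real points. We
also give a criterion for the absence of real solutions when some of the
points are not real. The obstruction to reality at real points persists
for a larger class of convex curves. We show that transversality fails in
this class; for the rational normal curve itself we leave it open.
\end{abstract}

\maketitle

\section{Introduction}

The number of complex solutions to a general instance of a Schubert problem
is determined by cohomology. The number of real solutions depends on the
flags which define the instance, and is much harder to control. Flags
osculating a rational normal curve are of particular interest, because of
their connections with linear series on $\P^1$, Fuchsian differential
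equations, and pole placement.

B.~Shapiro and M.~Shapiro conjectured that all solutions to a Schubert
problem on a Grassmannian are real when the flags osculate at real points.
Eremenko and Gabrielov~\cite{EG} proved this for Grassmannians of
$2$-planes. Mukhin, Tarasov, and Varchenko proved it in
general~\cite{MTV1}, and later showed that the intersection is
transverse~\cite{MTV2}. Purbhoo~\cite{Pur} extended both results to the
maximal orthogonal Grassmannian. For other flag manifolds the direct
analogue is false~\cite{RSSS}.

Sottile~\cite{So00} found that the Lagrangian Grassmannian $\LG(n)$ behaves
in the opposite way. For $n\geq 2$, the problem given by
$\binom{n+1}{2}$ Schubert divisors has no real solutions when the points of
osculation are real and lie on widely separated scales. On the basis of
this result and of computations, he formulated a Lagrangian version of the
Shapiro conjecture; see~\cite[Section~7]{So10}
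and~\cite[Chapter~14]{So11}. It asserts that for any distinct real points
the intersection is transverse, and that it has no real points unless the
Schubert problem is the restriction of a Schubert problem on $\Gr(n,2n)$.
In that exceptional case all points are real, by~\cite{MTV1}.

We prove the reality assertion in full. Schubert varieties in $\LG(n)$ are
indexed by strict partitions $\lambda$. We write $|\lambda|$ for the sum of
the parts, $\ell(\lambda)$ for the number of parts, and $X_\lambda(s)$ for
the Schubert variety defined by the flag osculating at $s\in\P^1$. The
following is proved in Section~\ref{real.sec}.

\begin{thm}\label{main.thm}
Let $\lambda^1,\dotsc,\lambda^m$ be strict partitions with parts at most
$n$ and $\sum_i|\lambda^i|=\binom{n+1}{2}$, and let
$s_1,\dotsc,s_m\in\R\P^1$ be distinct. Then the intersection
\begin{equation}\label{int.eqn}
 X_{\lambda^1}(s_1)\cap\dotsb\cap X_{\lambda^m}(s_m)
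\end{equation}
\begin{enumerate}
\item is empty if $\sum_i\ell(\lambda^i)<n$;
\item is transverse with all points real if $\sum_i\ell(\lambda^i)=n$;
\item has no real points if $\sum_i\ell(\lambda^i)>n$.
\end{enumerate}
\end{thm}

The first two statements are known consequences of results for the ordinary
Grassmannian. The third is the conjectured one. To our knowledge it had
been established only for widely separated points, as above, and for
individual small problems. The proof rests on a linear independence
property of real isotropic subspaces (Theorem~\ref{direct.thm}), which
comes from the quadratic form underlying the Maslov index~\cite{Tho,Wall}.
The same property applies to every symplectic flag manifold. Combined with
the Pl\"ucker formula and Sturm theory, it also gives a criterion for the
absence of real solutions when some points of osculation are not real
(Theorem~\ref{complex.thm}).

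We do not prove the transversality assertion of Sottile's conjecture in
case~(3). We show instead that it is of a different nature from the reality
assertion. Statement~(3) holds for a class of convex curves containing the
rational normal curve, whereas transversality fails in this class for every
$n\geq4$ (Theorem~\ref{fail.thm}).

Section~\ref{prelim.sec} fixes notation for Schubert varieties and
osculating flags. In Section~\ref{pos.sec} we study how a real isotropic
subspace meets a positive sequence of Lagrangian subspaces. The results on
real solutions are deduced in Section~\ref{real.sec}, and
Section~\ref{trans.sec} treats transversality.

\section{Preliminaries}\label{prelim.sec}

We first recall the Schubert varieties of the Lagrangian Grassmannian. We
then describe the curves whose osculating flags we will use.

\subsection{The Lagrangian Grassmannian}

Let $(V,\Omega)$ be the complexification of a real symplectic vector space
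of dimension $2n$. A subspace is {\it real} if it is stable under complex
conjugation, {\it isotropic} if $\Omega$ vanishes on it, and
{\it Lagrangian} if it is isotropic of dimension $n$. The Lagrangian
subspaces form a smooth projective variety $\LG(n)$ of dimension
$\binom{n+1}{2}$.

A complete flag $\Fdot$ in $V$ is {\it isotropic} if
$F_i^\perp=F_{2n-i}$ for all $i$. Such a flag and a strict partition
$\lambda=(n\geq\lambda_1>\dotsb>\lambda_\ell>0)$ determine a Schubert
variety
\[
 X_\lambda(\Fdot):=\{\Lambda\in\LG(n)\mid
 \dim(\Lambda\cap F_{n+1-\lambda_i})\geq i\text{ for }i=1,\dotsc,\ell\}
\]
of codimension $|\lambda|$. The last of these conditions shows that
\begin{equation}\label{length.eqn}
 \Lambda\in X_\lambda(\Fdot)\quad\Longrightarrow\quad
 \dim(\Lambda\cap F_n)\geq\ell(\lambda).
\end{equation}

A {\it Schubert problem} is a list $\lambda^1,\dotsc,\lambda^m$ of such
partitions with $\sum_i|\lambda^i|=\binom{n+1}{2}$. An intersection of
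Schubert varieties with these indices is {\it transverse} if it is finite
and reduced as a scheme.

\subsection{Osculating flags}\label{osc.ssec}

Let $P$ be the space of complex polynomials in $t$ of degree less than $n$.
For a smooth function $\mu:\R\to\R_{>0}$, set
\[
 V_\mu:=\{f\in C^\infty(\R,\C)\mid f^{(n)}/\mu\in P\}.
\]
This space has dimension $2n$, and its real vectors are the real-valued
functions. For $f\in V_\mu$, define
\[
 f^{[k]}:=f^{(k)}\quad(0\leq k<n),\qquad
 f^{[n+k]}:=(f^{(n)}/\mu)^{(k)}\quad(0\leq k\leq n).
\]
For each $s\in\R$, the values $f^{[0]}(s),\dotsc,f^{[2n-1]}(s)$ are
coordinates on $V_\mu$.

Consider the bilinear forms
\[
 B_s(f,g):=\sum_{k=0}^{n-1}(-1)^{n-1-k}f^{[k]}(s)\,g^{[2n-1-k]}(s).
\]
When we differentiate with respect to $s$ the sum telescopes, and
$g^{[2n]}=0$. Hence
\begin{equation}\label{green.eqn}
 \frac{d}{ds}B_s(f,g)=\mu(s)f^{[n]}(s)\,g^{[n]}(s).
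\end{equation}
The right-hand side is symmetric in $f$ and $g$. Therefore
\begin{equation}\label{omega.eqn}
 \Omega(f,g):=B_s(f,g)-B_s(g,f)
 =\sum_{k=0}^{2n-1}(-1)^{n-1-k}f^{[k]}(s)\,g^{[2n-1-k]}(s)
\end{equation}
is independent of $s$, and is a real symplectic form on $V_\mu$.

For $s\in\R$ and $0\leq i\leq 2n$, set
\begin{align*}
 F_i(s)&:=\{f\in V_\mu\mid f^{[k]}(s)=0\text{ for }k<2n-i\},\\
 F_i(\infty)&:=\{f\in V_\mu\mid f^{[i]}\equiv0\}.
\end{align*}
By~\eqref{omega.eqn} these are real isotropic flags. We abbreviate
$X_\lambda(\Fdot(s))$ to $X_\lambda(s)$. Two observations will be used
repeatedly.

\begin{enumerate}
\item[(a)] The map $f\mapsto f^{[n]}$ identifies $V_\mu/F_n(\infty)$ with
$P$, and $F_n(s)$ is a complement to $F_n(\infty)$ for all $s\in\R$.
\item[(b)] The value $B_s(f,g)$ depends on $g$ only through $g^{[n]}$. It
vanishes for all $g$ if and only if $f\in F_n(s)$.
\end{enumerate}

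\begin{rem}
For $s\in\R$, the flag $\Fdot(s)$ osculates the curve $s\mapsto F_1(s)$ in
$\P V_\mu$. A hyperplane $f^\perp$ meets this curve at the zeros of $f$. By
Rolle's theorem, a nonzero real $f$ has at most $2n-1$ zeros, counted with
multiplicity. Thus the curve is convex.
\end{rem}

\subsection{The rational normal curve}

Suppose that $\mu=1$. Then $V_\mu$ is the space of polynomials of degree
less than $2n$, or equivalently of binary forms of degree $2n-1$, and
$\Omega$ is the $\SL_2$-invariant form. The curve above is the rational
normal curve $s\mapsto(t-s)^{2n-1}$. The flags $\Fdot(s)$ are defined for
all $s\in\P^1$ and are permuted by $\SL_2$. Indeed, $F_i(s)$ consists of
the forms vanishing to order at least $2n-i$ at $s$. This is the setting of
Theorem~\ref{main.thm}.

Let $\Lambda\in\LG(n)$ and $s\in\P^1$. The nonzero elements of $\Lambda$
have exactly $n$ distinct orders of vanishing at $s$. Two forms whose orders
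sum to $2n-1$ are not orthogonal, by~\eqref{omega.eqn}. So for each
$j=1,\dotsc,n$, exactly one of $n-j$ and $n+j-1$ occurs as an order. Let
$\nu(\Lambda,s)$ be the strict partition whose parts are those $j$ for which
$n+j-1$ occurs. Then $\Lambda\in X_\lambda(s)$ if and only if
$\nu(\Lambda,s)\supseteq\lambda$, and
\[
 \ell(\nu(\Lambda,s))=\dim(\Lambda\cap F_n(s)).
\]

For a strict partition $\lambda$, set
\[
 \|\lambda\|:=\sum_i(2\lambda_i-1)=2|\lambda|-\ell(\lambda).
\]
The next statement is the Pl\"ucker formula ({\it cf.}~\cite{EH}) for a
Lagrangian subspace.

\begin{prop}\label{plucker.prop}
If $\mu=1$, then $\sum_{s\in\P^1}\|\nu(\Lambda,s)\|=n^2$ for every
$\Lambda\in\LG(n)$.
\end{prop}

\begin{proof}
The Wronskian of a basis of $\Lambda$ is a nonzero binary form of degree
$n^2$. Its order at $s$ is the sum of the $n$ orders of vanishing of
$\Lambda$, minus $\sum_{j=1}^n(n-j)$. Replacing $n-j$ by $n+j-1$ adds
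$2j-1$, so this order is $\|\nu(\Lambda,s)\|$.
\end{proof}

The same count shows that $X_\lambda(s)$ lies in a Schubert variety of
$\Gr(n,2n)$ of codimension $\|\lambda\|$ for the flag $\Fdot(s)$. This
variety is the closure of the set of all $n$-planes with the orders of
vanishing prescribed by $\lambda$. It allows us to apply the following
result.

\begin{prop}[\cite{MTV1,MTV2}]\label{mtv.prop}
Consider Schubert varieties in $\Gr(n,2n)$ whose codimensions sum to $n^2$,
defined by flags osculating the rational normal curve at distinct points of
$\R\P^1$. Their intersection is finite and reduced, and all of its points
are real.
\end{prop}

\section{Positive sequences of Lagrangian subspaces}\label{pos.sec}

\subsection{Generalities}

Let $L_1,\dotsc,L_r$ and $L_\infty$ be real Lagrangian subspaces of $V$,
with each $L_i$ complementary to $L_\infty$. Set $U:=V/L_\infty$, and let
$\iota_i:U\to L_i$ be the inverse of the projection. Define bilinear forms
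on $U$ by
\[
 Q_{ij}(x,y):=\Omega(\iota_ix,\iota_jy).
\]

\begin{lemma}\label{cocycle.lem}
The forms $Q_{ij}$ are symmetric, and $Q_{ik}=Q_{ij}+Q_{jk}$.
\end{lemma}

\begin{proof}
The vectors $\iota_ix-\iota_jx$ and $\iota_jy-\iota_ky$ lie in $L_\infty$,
so they are orthogonal. Since $Q_{jj}=0$, expanding their product gives
$Q_{ij}-Q_{ik}+Q_{jk}=0$. Taking $k=i$, we find
$Q_{ij}(x,y)=-Q_{ji}(x,y)=Q_{ij}(y,x)$.
\end{proof}

\begin{defn}
The sequence $L_1,\dotsc,L_r,L_\infty$ is {\it positive} if $Q_{k,k+1}$ is
positive definite on the real vectors of $U$ for $k=1,\dotsc,r-1$.
\end{defn}

The proof of the next theorem uses the quadratic form
$\sum_{i<j}\Omega(v_i,v_j)$ on the space of linear relations among a
sequence of Lagrangian subspaces. This form goes back to Wall~\cite{Wall}
for three subspaces, and its signature is the Maslov index, up to
sign; see~\cite{Tho}. The point is that it vanishes on any relation
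supported in an isotropic subspace.

\begin{thm}\label{direct.thm}
Let $L_1,\dotsc,L_r,L_\infty$ be a positive sequence, and let $S$ be a real
isotropic subspace. Then the sum
\[
 (S\cap L_1)+\dotsb+(S\cap L_r)+(S\cap L_\infty)
\]
is direct.
\end{thm}

\begin{proof}
Suppose that $v_1+\dotsb+v_r+v_\infty=0$ with $v_i\in S\cap L_i$. All of
these subspaces are real. By taking real and imaginary parts, we may assume
that the $v_i$ are real.

Let $x_i\in U$ be the image of $v_i$, and set $u_k:=x_1+\dotsb+x_k$. Then
$u_r=0$, so that $x_{k+1}+\dotsb+x_r=-u_k$. Since $S$ is isotropic,
Lemma~\ref{cocycle.lem} gives
\begin{align*}
 0=\sum_{1\leq i<j\leq r}\Omega(v_i,v_j)
 &=\sum_{1\leq i<j\leq r}\ \sum_{k=i}^{j-1}Q_{k,k+1}(x_i,x_j)\\
 &=\sum_{k=1}^{r-1}Q_{k,k+1}\Bigl(\sum_{i\leq k}x_i,\sum_{j>k}x_j\Bigr)
 =-\sum_{k=1}^{r-1}Q_{k,k+1}(u_k,u_k).
\end{align*}
By positivity, every $u_k$ is zero, and so every $x_i$ is zero. Hence
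$v_i=\iota_ix_i=0$ for $i\leq r$, and then $v_\infty=0$.
\end{proof}

\subsection{Osculating Lagrangian subspaces}

We return to the flags of Section~\ref{osc.ssec}, with $\mu$ arbitrary.

\begin{prop}\label{osc.prop}
If $s_1<\dotsb<s_r$ are real numbers, then the sequence
$F_n(s_1),\dotsc,F_n(s_r),F_n(\infty)$ is positive.
\end{prop}

\begin{proof}
Identify $U$ with $P$ as in~(a). Let $p,q\in P$, and set $f:=\iota_ip$ and
$g:=\iota_jq$. By~(b), we have $B_{s_i}(f,g)=0$ and $B_{s_j}(g,f)=0$. Thus,
by~\eqref{green.eqn} and~\eqref{omega.eqn},
\[
 Q_{ij}(p,q)=B_{s_j}(f,g)=\int_{s_i}^{s_j}\mu\,p\,q\,dt.
\]
For $i<j$ this is positive definite on real polynomials.
\end{proof}

\begin{cor}\label{bound.cor}
If $S\subseteq V_\mu$ is a real isotropic subspace, then
\[
 \sum_{s\in\R\P^1}\dim(S\cap F_n(s))\leq\dim S.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{direct.thm} and Proposition~\ref{osc.prop} to each finite
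subset of $\R\P^1$ containing $\infty$.
\end{proof}

For a Lagrangian subspace and the rational normal curve, this bound is
attained. That is an instance of symplectic Sturm theory~\cite{Arn}; we
include the short argument.

\begin{prop}\label{sturm.prop}
If $\mu=1$ and $\Lambda$ is a real Lagrangian subspace, then
\[
 \sum_{s\in\R\P^1}\dim(\Lambda\cap F_n(s))=n.
\]
\end{prop}

\begin{proof}
By Corollary~\ref{bound.cor} the sum is at most $n$. In particular, after
applying an element of $\SL_2(\R)$, we may assume that
$\Lambda\cap F_n(\infty)=0$. Then $f\mapsto f^{[n]}$ identifies $\Lambda$
with $P$.

The restriction of $B_s$ to $\Lambda$ is symmetric, as $\Lambda$ is
isotropic. By~(b), its kernel is $\Lambda\cap F_n(s)$. Regarded as a form
on real polynomials in $P$, it satisfies
\[
 B_s(p,p)=B_0(p,p)+\int_0^sp^2\,dt.
\]
For $p\neq0$, this increases from $-\infty$ to $\infty$ with $s$. By
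compactness of the unit sphere, $B_s$ is negative definite for $s\ll0$ and
positive definite for $s\gg0$. Its $n$ eigenvalues in a fixed basis, listed
in increasing order, are continuous in $s$, so each one vanishes somewhere.
The dimensions of the kernels therefore sum to at least $n$.
\end{proof}

\section{Real solutions to Schubert problems}\label{real.sec}

\subsection{Real points of osculation}

The absence of real solutions requires no assumption on the codimensions,
and holds for all of the curves in Section~\ref{osc.ssec}.

\begin{thm}\label{unreal.thm}
Let $\mu$ be arbitrary, and let $s_1,\dotsc,s_m\in\R\P^1$ be distinct. If
$\sum_i\ell(\lambda^i)>n$, then
$X_{\lambda^1}(s_1)\cap\dotsb\cap X_{\lambda^m}(s_m)$ has no real points.
\end{thm}

\begin{proof}
If $\Lambda$ is a real point, then~\eqref{length.eqn} and
Corollary~\ref{bound.cor} give
\[
 \sum_i\ell(\lambda^i)\leq\sum_i\dim(\Lambda\cap F_n(s_i))\leq n.\qedhere
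\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
For a Schubert problem we have
\begin{equation}\label{norm.eqn}
 \sum_i\|\lambda^i\|=n^2+n-\sum_i\ell(\lambda^i).
\end{equation}
If $\sum_i\ell(\lambda^i)<n$, this exceeds $n^2$, and the intersection is
empty by Proposition~\ref{plucker.prop}.

If $\sum_i\ell(\lambda^i)=n$, then~\eqref{int.eqn} is a closed subscheme of
an intersection in $\Gr(n,2n)$ to which Proposition~\ref{mtv.prop} applies.
It is therefore finite and reduced, with all points real.

The remaining case is Theorem~\ref{unreal.thm} with $\mu=1$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{unreal.thm} applies to any real isotropic flags
whose Lagrangian members form a positive sequence. It also applies to any
symplectic flag manifold. Suppose that the $i$th Schubert condition forces
the $k$-dimensional isotropic member $S$ of the unknown flag to satisfy
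$\dim(S\cap F_n(s_i))\geq\ell_i$. By Corollary~\ref{bound.cor}, there are no
real solutions if $\sum_i\ell_i>k$.
\end{rem}

\subsection{Arbitrary points of osculation}

Take $\mu=1$. The intersection~\eqref{int.eqn} is defined over $\R$ whenever
the non-real points $s_i$ occur in conjugate pairs carrying equal
partitions. In this situation there is a second obstruction to reality.

\begin{thm}\label{complex.thm}
Let $\lambda^1,\dotsc,\lambda^m$ be a Schubert problem, and let
$s_1,\dotsc,s_m\in\P^1$ be distinct. Set
\[
 a:=\sum_{s_i\in\R\P^1}\ell(\lambda^i),\qquad
 b:=\sum_{s_i\notin\R\P^1}\ell(\lambda^i).
\]
If the intersection~\eqref{int.eqn} has a real point, then
$a\leq n\leq a+b/2$.
\end{thm}

\begin{proof}
Let $\Lambda$ be a real point. The first inequality is
Theorem~\ref{unreal.thm}.

For the second, set $\lambda(s_i):=\lambda^i$, let $\lambda(s)$ be empty for
all other $s$, and write $\nu(s):=\nu(\Lambda,s)$. We have
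$\nu(s)\supseteq\lambda(s)$, and each additional part of $\nu(s)$
contributes at least $1$ to $\|\nu(s)\|$. Thus
\[
 \|\nu(s)\|-\|\lambda(s)\|\geq\ell(\nu(s))-\ell(\lambda(s))\geq0.
\]
By Proposition~\ref{plucker.prop} and~\eqref{norm.eqn}, the sum of the
left-hand side over $\P^1$ is $a+b-n$. By Proposition~\ref{sturm.prop}, the
sum of the middle term over $\R\P^1$ is $n-a$. Hence $a+b-n\geq n-a$.
\end{proof}

\begin{cor}
Consider a Schubert problem with $\sum_i\ell(\lambda^i)=n$ in which every
$\lambda^i$ is nonempty. If all the points $s_i$ are real, then every
solution is real. Otherwise no solution is real.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{main.thm}(2). In the second, $b>0$ and
$a+b=n$, so $a+b/2<n$.
\end{proof}

\section{Transversality}\label{trans.sec}

\subsection{A family of Lagrangian subspaces}

Let $\mu$ be arbitrary, and write $E_i:=F_i(\infty)$. Each
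$f\in V_\mu\setminus E_n$ determines a Lagrangian subspace
\[
 \Lambda_f:=\C f+(E_n\cap f^\perp).
\]

\begin{lemma}\label{hook.lem}
Let $s_1\in\R$, let $f\in F_n(s_1)$ be nonzero, and set $p:=f^{[n]}$. For
$s\in\R$, we have $\Lambda_f\in X_{(1)}(s)$ if and only if
$\int_{s_1}^s\mu\,p^2\,dt=0$.
\end{lemma}

\begin{proof}
By~(a), the space $(\C f+E_n)\cap F_n(s)$ is spanned by a vector $g$ with
$g-f\in E_n$. This vector lies in $\Lambda_f$ if and only if
$\Omega(f,g)=0$. As in the proof of Proposition~\ref{osc.prop},
$\Omega(f,g)$ is the stated integral.
\end{proof}

\begin{ex}
Take $n=2$ and $\mu=1$, and consider three Schubert divisors at
$s_1,s_2,\infty$. This problem has degree two. Its solutions are the
subspaces $\Lambda_f$ with $f\in F_2(s_1)$ and $f''=t-z$, where
\[
 z=\frac{s_1+s_2}{2}\pm\frac{\sqrt{-3}}{6}(s_2-s_1).
\]
For distinct real $s_1$ and $s_2$, neither is real, in agreement with
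Theorem~\ref{main.thm}.
\end{ex}

Suppose that $f^{[n]}$ has degree exactly $n-1$. Then
$f\notin E_{2n-1}=E_1^\perp$, and so
\begin{equation}\label{dims.eqn}
 \dim(\Lambda_f\cap E_j)=\dim(E_j\cap f^\perp)=j-1
 \qquad(1\leq j\leq n).
\end{equation}
In particular, $\Lambda_f\in X_\delta(\infty)$, where
$\delta:=(n-1,n-2,\dotsc,1)$.

For $n\geq4$, let $\kappa:=(n-1,n-2,\dotsc,3,1)$ be obtained from $\delta$
by deleting the part $2$. The variety $X_\kappa(\infty)$ has dimension
$n+2$ and contains $X_\delta(\infty)$. It is defined by
\begin{equation}\label{kappa.eqn}
 \dim(\Lambda\cap E_j)\geq j-1\quad(2\leq j\leq n-2),\qquad
 \dim(\Lambda\cap E_n)\geq n-2.
\end{equation}

\begin{lemma}\label{sing.lem}
If $n\geq4$ and $f^{[n]}$ has degree $n-1$, then the Zariski tangent space
$T$ of $X_\kappa(\infty)$ at $\Lambda_f$ has dimension at least $n+3$.
\end{lemma}

\begin{proof}
Write $\Lambda:=\Lambda_f$. The tangent space of $\LG(n)$ at $\Lambda$ is
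the space of symmetric bilinear forms on $\Lambda$. An element $N$ of the
symplectic Lie algebra gives the tangent vector
$(v,w)\mapsto\Omega(Nv,w)$. For $x,y\in V_\mu$, the map
\[
 N_{x,y}(v):=\Omega(x,v)\,y+\Omega(y,v)\,x
\]
lies in this Lie algebra. Its tangent vector is
$\xi_x\otimes\xi_y+\xi_y\otimes\xi_x$, where $\xi_x$ is the restriction of
$\Omega(x,\cdot)$ to $\Lambda$.

Let $K:=\Lambda\cap E_{n-2}$, which has dimension $n-3$
by~\eqref{dims.eqn}. For $x\in K^\perp$ and $\tau\in\C$, the subspace
$\exp(\tau N_{x,x})\Lambda$ contains $\Lambda\cap x^\perp$. It therefore
contains $K$, as well as a subspace of $\Lambda\cap E_n$ of dimension $n-2$,
and so it satisfies~\eqref{kappa.eqn}. As $x$ ranges over $K^\perp$, the
form $\xi_x$ ranges over $(\Lambda/K)^*$. Thus $T$ contains all symmetric
forms on $\Lambda/K$. These make up a six-dimensional subspace of the kernel
of the map
\[
 \pi:T\longrightarrow K^*,\qquad\varphi\longmapsto\varphi(f,\cdot)|_K.
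\]

Next let $e$ span $E_1$, and let $y\in E_{2n-1}=e^\perp$. The map $N_{e,y}$
sends $E_{2n-1}$ into $E_1$. It therefore preserves the flag $E_\bullet$,
and its tangent vector lies in $T$. Since $\xi_e$ vanishes on $K$, the image
of this vector under $\pi$ is $\Omega(e,f)\,\xi_y|_K$. Here
$\Omega(e,f)\neq0$. Moreover $e\notin K$, so $\xi_y|_K$ ranges over all of
$K^*$ as $y$ ranges over $e^\perp$. Hence $\pi$ is surjective, and
$\dim T\geq6+(n-3)$.
\end{proof}

\subsection{Failure of transversality for convex curves}

\begin{lemma}\label{weight.lem}
Let $n\geq2$ and $p:=(t-\sqrt{-1})^{n-1}$. There exist real numbers
$s_1<\dotsb<s_{2n-2}$ and a smooth function $\mu\geq1$ such that
\[
 \int_{s_i}^{s_{i+1}}\mu\,p^2\,dt=0\qquad(i=1,\dotsc,2n-3).
\]
\end{lemma}

\begin{proof}
Along the real line, the argument of $p^2$ is strictly increasing, with
total variation $(2n-2)\pi$. We may therefore choose the $s_i$ so that it
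increases by more than $\pi$ on each of the $2n-3$ intervals
$I_i:=(s_i,s_{i+1})$.

Each $I_i$ contains three points at which $p^2$ has arguments $\theta$,
$\theta+\gamma/2$, and $\theta+\gamma$, for some $\theta$ and some
$\pi<\gamma<2\pi$. Every complex number is a nonnegative combination of
these three values. Choose nonnegative smooth functions
$h_{i1},h_{i2},h_{i3}$ with compact support in $I_i$, concentrated so
closely at the three points that the integrals $\int h_{ij}p^2\,dt$ have the
same property. There are then constants $c_{ij}\geq0$ with
\[
 \sum_{j=1}^3c_{ij}\int_{I_i}h_{ij}\,p^2\,dt=-\int_{I_i}p^2\,dt.
\]
Set $\mu:=1+\sum_{i,j}c_{ij}h_{ij}$.
\end{proof}

\begin{thm}\label{fail.thm}
Let $\mu$ and $s_1,\dotsc,s_{2n-2}$ be as in Lemma~\ref{weight.lem}.
\begin{enumerate}
\item For $n\geq3$, the intersection
\[
 X_\delta(\infty)\cap X_{(1)}(s_1)\cap\dotsb\cap X_{(1)}(s_{2n-2})
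\]
is nonempty, although the codimensions sum to $\dim\LG(n)+n-2$.
\item For $n\geq4$, the intersection
\[
 X_\kappa(\infty)\cap X_{(1)}(s_1)\cap\dotsb\cap X_{(1)}(s_{n+2})
\]
is an instance of a Schubert problem which is not transverse.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f\in F_n(s_1)$ satisfy $f^{[n]}=p$. By~\eqref{dims.eqn} and
Lemmas~\ref{hook.lem} and~\ref{weight.lem}, the subspace $\Lambda_f$ lies in
$X_\delta(\infty)$ and in every $X_{(1)}(s_i)$. Since
$|\delta|=\binom n2$, this proves the first statement.

For the second, note that $n+2\leq2n-2$ and
$|\kappa|+n+2=\binom{n+1}{2}$. Each $X_{(1)}(s_i)$ is locally defined by one
equation. By Lemma~\ref{sing.lem}, the Zariski tangent space of the
intersection at $\Lambda_f$ has dimension at least $(n+3)-(n+2)=1$. So
$\Lambda_f$ is not a reduced isolated point.
\end{proof}

Positivity of the osculating subspaces thus accounts for the absence of real
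solutions in Sottile's conjecture, but it does not imply transversality. A
proof of the latter would have to use finer properties of the rational
normal curve. For instance, by Lemmas~\ref{hook.lem} and~\ref{sing.lem}, it
would have to show that for a complex polynomial $p$ of degree $r\geq3$, no
antiderivative of $p^2$ has $r+3$ distinct real zeros.

\end{document}
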